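\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Th}{\operatorname{TH}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Nat}{\operatorname{Nat}}
\newcommand{\colim}{\operatornamewithlimits{colim}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cy}{\mathrm{cy}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ass}{\mathrm{Ass}^{\otimes}}
\newcommand{\cC}{\mathcal C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\co}{\colon\thinspace}
\newcommand{\xr}{\xrightarrow}

\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Thom spectra and the Koszul sign rule]
{Topological Hochschild homology of Thom spectra and the Koszul sign rule}
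\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Blumberg, Cohen and Schlichtkrull that the topological Hochschild homology of the Thom spectrum of a loop map $X\to BF$ is a Thom spectrum over the free loop space $L(BX)$, with a twist by the Hopf map. An interchange of colimits produces the Thom spectrum. To identify the twist, we show that the free loop space of an infinite loop space has only two natural retractions onto the based loops. The Koszul sign rule decides between them.
\end{abstract}

\maketitle

\section{Introduction}

A map $f\co X\to BF$ to the classifying space for stable spherical fibrations has a Thom spectrum $T(f)$, and Lewis \cite[IX]{LMS} showed that a delooping of $f$ makes $T(f)$ an $A_\infty$ ring spectrum. The classical cobordism spectra all have this form. Blumberg, Cohen and Schlichtkrull \cite{BCS} proved that the topological Hochschild homology $\Th(T(f))$ is again a Thom spectrum, whose base is a free loop space. Our purpose is to give a short proof of their theorem.

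To state it, let $M$ be a grouplike $E_\infty$ space with deloopings $B^kM$. The free loop space $L(BM)$ receives the based loops and the constant loops,
\[
i\co M\simeq\Omega(BM)\to L(BM),\qquad c\co BM\to L(BM),
\]
and adding loops pointwise gives an equivalence $i+c\co M\times BM\to L(BM)$. We write $(p,p')$ for its inverse. Precomposition with the Hopf map $S^3\to S^2$ defines
\[
\eta\co BM\simeq\Map_*(S^2,B^3M)\to\Map_*(S^3,B^3M)\simeq M,
\]
and we put
\[
\ell=p+\eta\circ p'\co L(BM)\to M.
\]
In the theorem we take $M=BF$.

\begin{maintheorem}[{\cite[Theorem 1]{BCS}}]\label{main}
Let $Bf\co BX\to B^2F$ be a based map of connected spaces, with loop map $f\co X\to BF$, and write $L^\eta(Bf)$ for
\[
L(BX)\xr{L(Bf)}L(B^2F)\xr{\ \ell\ }BF.
\]
Then
\[
\Th(T(f))\simeq T(L^\eta(Bf)),
\]
naturally in the connected based space $BX$ over $B^2F$.
\end{maintheorem}

The other main results of \cite{BCS} are deduced there from this one. Among them are the splitting $\Th(T(f))\simeq T(f)\wedge BX_+$ for a 3-fold loop map and, using the $p$-local version, B\"okstedt's calculations for $H\Z/p$ and $H\Z$.

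\subsection*{The strategy of the proof}
The cyclic bar construction $B^{\cy}(X)$ of a loop space $X$ is a model of $L(BX)$. For an $E_\infty$ space $M$, multiplying all the coordinates of a simplex gives a map $\mu\co B^{\cy}(M)\to M$. As in \cite{BCS}, the theorem then divides into two parts.

\begin{proposition}\label{fubini}
For a map of $A_\infty$ spaces $f\co X\to BF$, the spectrum $\Th(T(f))$ is naturally equivalent to the Thom spectrum of
\[
B^{\cy}(X)\xr{B^{\cy}(f)}B^{\cy}(BF)\xr{\ \mu\ }BF.
\]
\end{proposition}

\begin{proposition}\label{twist}
For a grouplike $E_\infty$ space $M$, the maps $\mu$ and $\ell$ are homotopic under the equivalence $B^{\cy}(M)\simeq L(BM)$.
\end{proposition}

For the first, $T(f)$ is the colimit of the spheres $f(x)$, so $\Th(T(f))$ is an iterated colimit of the spheres $f(x_0)\wedge\dots\wedge f(x_n)$. Written as a single colimit, it is the required Thom spectrum.

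For the second, we count instead of constructing a homotopy. The maps $p$, $\ell$ and $\mu$ are all retractions of $L(BM)$ onto $M$, natural in $M$. By the Yoneda lemma, the homotopy classes of natural retractions correspond to the elements of the first stable stem $\pi_1^s=\Z/2$. It is therefore enough to see that neither $\ell$ nor $\mu$ is homotopic to $p$. For $\ell$ the reason is that the Hopf map is stably essential. For $\mu$ the reason is that interchanging two elements of odd degree introduces a sign.

\subsection*{Relation to earlier work}
In \cite{BCS}, Proposition~\ref{fubini} comes from a symmetric monoidal Thom spectrum functor, whose construction occupies most of that paper. Proposition~\ref{twist} comes from a theorem of Schlichtkrull \cite[Section 7]{Sch}, who compares $B^{\cy}(M)$ with $L(BM)$ by means of the circle action and shows that $\mu\circ c\simeq\eta$. Basu, Sagave and Schlichtkrull \cite{BSS} extend this method to other base rings. Klang \cite{Klang} generalizes the theorem using factorization homology and nonabelian Poincar\'e duality. Carmeli, Cnossen, Ramzi and Yanovski \cite[Theorem 7.2]{CCRY} derive it from a character formula for traces in $(\infty,2)$-categories, after expressing the category of $T(f)$-modules as a colimit.

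We use the language of $\infty$-categories, which already accounts for part of the saving over \cite{BCS}. In that language, the most direct proof we know of combines the symmetric monoidal Thom spectrum functor of \cite{ABG} with Schlichtkrull's theorem. The present proof uses neither. It needs no monoidal structure on spaces over $BF$ and no circle action, and all that it uses about $T(f)$ is the definition of the ring structure. The only calculation we quote is that $\pi_1^s$ has order two and is generated by the Hopf map.

Two ingredients of the counting argument are familiar. The relation between $\eta$ and the symmetry of an invertible object is classical; see \cite{JO}. Recognizing $\eta$ by naturality and one example is an idea that we borrow from the study of dimensions of invertible objects; compare \cite[Section 7]{CCRY}. What appears to be new is the count of natural retractions in Lemma~\ref{two} and its use to prove Proposition~\ref{twist}.

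\subsection*{Organization of the paper}
Section~\ref{prelim} recalls the definitions and the comparison of the cyclic bar construction with the free loop space. The two propositions and Theorem~\ref{main} are proved in Section~\ref{proofs}.

\section{Thom spectra and the cyclic bar construction}\label{prelim}

We follow the conventions of \cite{HTT} and \cite{HA}. Thus spaces are $\infty$-groupoids, colimits are homotopy colimits, and a natural map is a morphism in an $\infty$-category of functors. We identify grouplike $A_\infty$ spaces with connected based spaces, and grouplike $E_\infty$ spaces with connective spectra \cite[Section 5.2.6]{HA}.

Let $\Ass$ be the category of finite based sets and based maps equipped with a linear order on the preimage of each non-base point. A monoidal $\infty$-category $\cC$ is encoded by a cocartesian fibration $\cC^\otimes\to\Ass$, and $A_\infty$ spaces are the monoidal $\infty$-groupoids. Lax monoidal functors are the functors over $\Ass$ that preserve inert morphisms, and monoidal transformations are the natural transformations between these over $\Ass$. A ring spectrum is a lax monoidal functor $A\co *\to\Sp$, where $\Sp$ denotes the $\infty$-category of spectra.

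\subsection{The Thom spectrum of a loop map}
We view $BF$ as the $\infty$-groupoid of spectra equivalent to the sphere spectrum $S$. The smash product makes it a connected $E_\infty$ space, and the inclusion $j\co BF\to\Sp$ is symmetric monoidal. The Thom spectrum of $f\co X\to BF$ is the colimit of $jf$; see \cite{ABGHR}.

When $f$ is a map of $A_\infty$ spaces, $T(f)$ is made a ring spectrum by requiring the inclusions of the fibers $f(x)\to T(f)$ to be multiplicative. Precisely, for a ring spectrum $A$, let $\underline A$ denote the constant lax monoidal functor $X\to *\to\Sp$. The ring spectrum $T(f)$ is initial among those equipped with a monoidal transformation
\begin{equation}\label{cone}
u\co jf\to\underline{T(f)},
\end{equation}
and the underlying natural transformation of $u$ is a colimit cone \cite[Theorem 2.8 and Corollary 2.11]{ACB}. By this universal property, the pair $(T(f),u)$ is functorial in the $A_\infty$ space $X$ over $BF$.

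\begin{remark}
This is the $\infty$-categorical form of Lewis's construction. For its agreement with the other definitions, including the point-set ones, see \cite[Section 2]{RSS} and \cite[Sections 9 and 10]{HSS}. These comparisons serve only to translate the statement of Theorem~\ref{main} between models and play no part in the proof.
\end{remark}

\subsection{The cyclic bar construction}\label{cyclic}
The simplicial circle $S^1_\bullet=\Delta^1/\partial\Delta^1$ has $n+1$ simplices in degree $n$. They can be numbered $0,\dots,n$ so that the face map $d_k$ merges $k$ with $k+1$ modulo $n+1$. Ordering $k$ before $k+1$, and in particular $n$ before $0$, gives the usual lift of $S^1_{\bullet+}$ to a functor $\Delta^{\op}\to\Ass$. For a monoidal $\infty$-category $\cC$, let
\[
q\co\cC^{\cy}=\Delta^{\op}\times_{\Ass}\cC^\otimes\to\Delta^{\op}
\]
be the pullback. This is a cocartesian fibration with fiber $\cC^{n+1}$ over $[n]$. Transport along $d_k$ multiplies two adjacent entries if $k<n$, and transport along $d_n$ takes $(a_0,\dots,a_n)$ to $(a_n\otimes a_0,a_1,\dots,a_{n-1})$. Being a pullback, the construction $(-)^{\cy}$ applies to lax monoidal functors and monoidal transformations as well.

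If $\cC$ is symmetric monoidal, then $\cC^{\cy}$ is pulled back from a cocartesian fibration over the category of finite based sets. Transport along $S^1_{\bullet+}\to *_+$ then gives a functor
\[
m\co\cC^{\cy}\to\cC,\qquad (a_0,\dots,a_n)\mapsto a_0\otimes\dots\otimes a_n,
\]
which is natural with respect to symmetric monoidal functors.

For a ring spectrum $A$, the composite
\[
B^{\cy}_\bullet(A)\co\Delta^{\op}=*^{\cy}\xr{A^{\cy}}\Sp^{\cy}\xr{\ m\ }\Sp
\]
is the cyclic bar construction $[n]\mapsto A^{\wedge(n+1)}$, and $\Th(A)$ is by definition its colimit \cite[Definition III.2.3]{NS}.

For an $A_\infty$ space $X$, the map $q\co X^{\cy}\to\Delta^{\op}$ is the left fibration classified by the simplicial space $B^{\cy}_\bullet(X)\co[n]\mapsto X^{n+1}$. The colimit $B^{\cy}(X)$ of the latter is therefore the classifying space of $X^{\cy}$ \cite[Corollary 3.3.4.6]{HTT}. The natural functor
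\[
\lambda\co X^{\cy}\to B^{\cy}(X)
\]
is cofinal, as is every weak homotopy equivalence to an $\infty$-groupoid \cite[Corollary 4.1.2.6]{HTT}. We write $i\co X\to B^{\cy}(X)$ for the inclusion of the $0$-simplices.

For an $E_\infty$ space $M$, the functor $m\co M^{\cy}\to M$ takes values in an $\infty$-groupoid and so factors uniquely as $\mu\circ\lambda$. This defines the natural map $\mu\co B^{\cy}(M)\to M$. Since $m$ is the identity on the fiber over $[0]$, there is a natural homotopy $\mu\circ i\simeq\id$.

\subsection{The free loop space}
The following lemma is classical \cite{BF}, \cite{Goodwillie}. We include a proof because we rely on its naturality for all $A_\infty$ maps.

\begin{lemma}\label{loops}
For grouplike $A_\infty$ spaces $X$ there is a natural equivalence $B^{\cy}(X)\simeq L(BX)$ of spaces under $X$, where $X$ maps to the $0$-simplices on the left and to the based loops on the right.
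\end{lemma}

\begin{proof}
Simplicial groups model the homotopy theory of grouplike $A_\infty$ spaces \cite{Kan}, so it suffices to give a natural point-set construction when $X$ is the realization $G$ of a simplicial group. Let $\mathcal G$ be the topological groupoid with objects $h\in G$ and morphisms $g\co h\to g^{-1}hg$ for $g\in G$, composed from left to right. The formula
\[
(g_0,\dots,g_n)\mapsto(g_1\cdots g_ng_0;\,g_1,\dots,g_n)
\]
identifies $B^{\cy}_\bullet(G)$ with the nerve of $\mathcal G$, where a simplex of the nerve is listed as its first object followed by its morphisms.

The projection $\pi$ from $\mathcal G$ to the one-object groupoid $G$ has a natural automorphism whose value at $h$ is $h$. On classifying spaces this is a homotopy from $\pi\co B^{\cy}(G)\to BG$ to itself, that is, a map $B^{\cy}(G)\to L(BG)$ over $BG$. Now $\pi$ is the projection of the Borel construction for the conjugation action, so it is a quasifibration with fiber $G$ \cite[Theorem 7.6]{May}. The induced map of fibers sends $h$ to the loop traced out by the edge $h$ of $BG$. This is the standard equivalence $G\to\Omega(BG)$, and the lemma follows because $BG$ is connected.
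\end{proof}

From now on we use this equivalence to identify $B^{\cy}(X)$ with $L(BX)$. The two maps called $i$ then agree.

\section{Proofs of the main results}\label{proofs}

\subsection{Interchange of colimits}

\begin{proof}[Proof of Proposition~\ref{fubini}]
Put $A=T(f)$ and consider the functor
\[
\Phi=m\circ(jf)^{\cy}\co X^{\cy}\to\Sp.
\]
Since $\underline A^{\cy}=A^{\cy}\circ q$, the cone (\ref{cone}) induces a natural transformation
\[
m\circ u^{\cy}\co\Phi\to B^{\cy}_\bullet(A)\circ q.
\]
On the fiber $X^{n+1}$ of $q$ over $[n]$, this is
\[
u_{x_0}\wedge\dots\wedge u_{x_n}\co f(x_0)\wedge\dots\wedge f(x_n)\to A^{\wedge(n+1)}.
\]
It is a colimit cone, because $u$ is one and the smash product preserves colimits in each variable. A left Kan extension along a cocartesian fibration is computed by taking colimits over the fibers \cite[Proposition 4.3.3.10]{HTT}. Hence $B^{\cy}_\bullet(A)$ is the left Kan extension of $\Phi$ along $q$, and
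\[
\Th(A)=\colim_{\Delta^{\op}}B^{\cy}_\bullet(A)\simeq\colim_{X^{\cy}}\Phi.
\]
As $j$ is symmetric monoidal, we also have
\[
\Phi\simeq j\circ m\circ f^{\cy}\simeq j\circ\mu\circ B^{\cy}(f)\circ\lambda.
\]
Since $\lambda$ is cofinal, the colimit of $\Phi$ is that of $j\circ\mu\circ B^{\cy}(f)$, which is the Thom spectrum in the statement. Each step is natural in $f$.
\end{proof}

\subsection{Natural retractions and the Hopf map}
We now regard $M=\Omega^\infty E$ and $B^{\cy}(M)$ as functors from connective spectra $E$ to spaces, and write $\Nat$ for the space of natural maps between two such functors.

\begin{definition}
A \emph{natural retraction} is a point $r$ of $\Nat(B^{\cy}\Omega^\infty,\Omega^\infty)$ such that $r\circ i$ lies in the component of the identity in $\Nat(\Omega^\infty,\Omega^\infty)$. Two natural retractions are \emph{homotopic} if they lie in the same component.
\end{definition}

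\begin{lemma}\label{two}
There are exactly two homotopy classes of natural retractions.
\end{lemma}

\begin{proof}
The $E_\infty$ structure of $\Omega^\infty E$ is given by the $\Gamma$-space $K_+\mapsto\Omega^\infty(K_+\wedge E)$, so that
\[
B^{\cy}(\Omega^\infty E)=\colim_{[n]\in\Delta^{\op}}\Omega^\infty(S^1_{n+}\wedge E).
\]
For a finite set $K$, the functor $E\mapsto\Omega^\infty(K_+\wedge E)$ is corepresented by the dual $D(K_+)$ of $\Sigma^\infty K_+$. This dual is a finite wedge of copies of $S$, hence connective. The Yoneda lemma therefore gives equivalences
\[
\Nat\bigl(\Omega^\infty(K_+\wedge-),\Omega^\infty\bigr)\simeq\Omega^\infty D(K_+)\simeq\Map(K,\Omega^\infty S),
\]
natural in $K$. Setting $K=S^1_n$ and passing to the limit, we get
\[
\Nat(B^{\cy}\Omega^\infty,\Omega^\infty)\simeq\lim_{[n]\in\Delta}\Map(S^1_n,\Omega^\infty S)\simeq L(\Omega^\infty S).
\]
Restriction along $i$ corresponds to evaluation at the vertex of $S^1$, and the identity of $\Omega^\infty$ corresponds to $1\in\pi_0S$. Thus the homotopy classes of natural retractions are the homotopy classes of free loops in the degree one component of $\Omega^\infty S$. These are the conjugacy classes of its fundamental group $\pi_1^s=\Z/2$.
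\end{proof}

We saw in Section~\ref{cyclic} that $\mu$ is a natural retraction. The maps $p$, $p'$ and $\eta$ are natural maps of based spaces, and by definition there are natural homotopies $(p,p')\circ i\simeq(\id,*)$ and $(p,p')\circ c\simeq(*,\id)$. Hence $p$ and $\ell$ are natural retractions too, and
\begin{equation}\label{constant}
p\circ c\simeq *,\qquad \ell\circ c\simeq\eta.
\end{equation}

\begin{lemma}\label{hopf}
The natural retractions $\ell$ and $p$ are not homotopic.
\end{lemma}

\begin{proof}
Take $E=S$. On fundamental groups, $\eta\co BM\to M$ is the homomorphism $\pi_3^s(S^3)\to\pi_4^s(S^3)$ given by precomposition with the suspended Hopf map. This is nonzero, so the claim follows from (\ref{constant}).
\end{proof}

\begin{lemma}\label{koszul}
The natural retractions $\mu$ and $p$ are not homotopic.
\end{lemma}

\begin{proof}
Take $M$ to be the groupoid of $\Z$-graded abelian groups that are free of total rank one, with the tensor product and the symmetry
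\[
a\otimes b\mapsto(-1)^{|a||b|}\,b\otimes a.
\]
This is a grouplike $E_\infty$ space with fundamental group $\{\pm1\}$. Grade the ring $\Z[t,t^{-1}]$ by $|t|=1$. Its multiplication makes $n\mapsto\Z t^n$ a monoidal functor, and so a map of $A_\infty$ spaces, $g\co\Z\to M$.

In the ordinary category $\Z^{\cy}$ there are two morphisms
\[
d_0,d_1\co(1,-1)\to(0).
\]
Together they form a loop $\gamma$ in $B^{\cy}(\Z)$ based at $i(0)$. Let $\delta$ be its image under $B^{\cy}(g)$. The functor $m\circ g^{\cy}$ takes $d_0$ and $d_1$ to the isomorphisms $\Z t\otimes\Z t^{-1}\to\Z$ given by
\[
a\otimes b\mapsto ab\qquad\text{and}\qquad a\otimes b\mapsto(-1)^{|a||b|}\,ba.
\]
These send $t\otimes t^{-1}$ to $1$ and $-1$ respectively. So $\mu\circ\delta$ represents $-1\in\pi_1M$ and is essential.

On the other hand, $B\Z$ is a circle, so $c\co B\Z\to L(B\Z)$ is an equivalence onto the component of $i(0)$. Hence $\gamma\simeq c\circ\gamma'$ for some loop $\gamma'$ in $B\Z$. By the naturality in Lemma~\ref{loops},
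\[
\delta\simeq L(Bg)\circ c\circ\gamma'\simeq c\circ Bg\circ\gamma'.
\]
It follows from (\ref{constant}) that $p\circ\delta$ is null homotopic.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{twist}]
By Lemma~\ref{two} there is just one homotopy class of natural retractions other than that of $p$. By Lemmas~\ref{hopf} and~\ref{koszul}, it contains both $\ell$ and $\mu$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Use Proposition~\ref{twist} to fix a homotopy $\mu\simeq\ell$ for $M=BF$. Together with Lemma~\ref{loops}, it identifies
\[
\mu\circ B^{\cy}(f)\co B^{\cy}(X)\to BF
\qquad\text{with}\qquad
\ell\circ L(Bf)\co L(BX)\to BF
\]
as spaces over $BF$. The identification is natural in $Bf$, since the chosen homotopy does not depend on $Bf$. Proposition~\ref{fubini} now gives natural equivalences
\[
\Th(T(f))\simeq T(\mu\circ B^{\cy}(f))\simeq T(L^\eta(Bf)).\qedhere
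\]
\end{proof}

\begin{remark}
The proof is unchanged if $j\co BF\to\Sp$ is replaced by any symmetric monoidal functor $M\to\cC$, where $M$ is a grouplike $E_\infty$ space and $\cC$ is a cocomplete symmetric monoidal $\infty$-category whose tensor product preserves colimits in each variable. It therefore also gives the $p$-local theorem of \cite{BCS}, the theorem of \cite{BSS} over a commutative ring spectrum, and the general form in \cite[Theorem 7.2]{CCRY}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABG}
M.~Ando, A.~J. Blumberg and D.~Gepner,
\emph{Parametrized spectra, multiplicative Thom spectra and the twisted Umkehr map},
Geom. Topol. \textbf{22} (2018), 3761--3825.

\bibitem{ABGHR}
M.~Ando, A.~J. Blumberg, D.~Gepner, M.~J. Hopkins and C.~Rezk,
\emph{An $\infty$-categorical approach to $R$-line bundles, $R$-module Thom spectra, and twisted $R$-homology},
J. Topol. \textbf{7} (2014), 869--893.

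\bibitem{ACB}
O.~Antol\'in-Camarena and T.~Barthel,
\emph{A simple universal property of Thom ring spectra},
J. Topol. \textbf{12} (2019), 56--78.

\bibitem{BSS}
S.~Basu, S.~Sagave and C.~Schlichtkrull,
\emph{Generalized Thom spectra and their topological Hochschild homology},
J. Inst. Math. Jussieu \textbf{19} (2020), 21--64.

\bibitem{BCS}
A.~J. Blumberg, R.~L. Cohen and C.~Schlichtkrull,
\emph{Topological Hochschild homology of Thom spectra and the free loop space},
Geom. Topol. \textbf{14} (2010), 1165--1242.

\bibitem{BF}
D.~Burghelea and Z.~Fiedorowicz,
\emph{Cyclic homology and algebraic $K$-theory of spaces II},
Topology \textbf{25} (1986), 303--317.

\bibitem{CCRY}
S.~Carmeli, B.~Cnossen, M.~Ramzi and L.~Yanovski,
\emph{Characters and transfer maps via categorified traces},
arXiv:2210.17364.

\bibitem{Goodwillie}
T.~G. Goodwillie,
\emph{Cyclic homology, derivations, and the free loopspace},
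Topology \textbf{24} (1985), 187--215.

\bibitem{HSS}
F.~Hebestreit, S.~Sagave and C.~Schlichtkrull,
\emph{Multiplicative parametrized homotopy theory via symmetric spectra in retractive spaces},
Forum Math. Sigma \textbf{8} (2020), e16.

\bibitem{JO}
N.~Johnson and A.~M. Osorno,
\emph{Modeling stable one-types},
Theory Appl. Categ. \textbf{26} (2012), 520--537.

\bibitem{Kan}
D.~M. Kan,
\emph{On homotopy theory and c.s.s.\ groups},
Ann. of Math. \textbf{68} (1958), 38--53.

\bibitem{Klang}
I.~Klang,
\emph{The factorization theory of Thom spectra and twisted nonabelian Poincar\'e duality},
Algebr. Geom. Topol. \textbf{18} (2018), 2541--2592.

\bibitem{LMS}
L.~G. Lewis, J.~P. May and M.~Steinberger,
\emph{Equivariant stable homotopy theory},
Lecture Notes in Math. 1213, Springer, 1986.

\bibitem{HTT}
J.~Lurie,
\emph{Higher topos theory},
Ann. of Math. Stud. 170, Princeton University Press, 2009.

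\bibitem{HA}
J.~Lurie,
\emph{Higher algebra}, version of September 2017.

\bibitem{May}
J.~P. May,
\emph{Classifying spaces and fibrations},
Mem. Amer. Math. Soc. 155, 1975.

\bibitem{NS}
T.~Nikolaus and P.~Scholze,
\emph{On topological cyclic homology},
Acta Math. \textbf{221} (2018), 203--409.

\bibitem{RSS}
J.~Rognes, S.~Sagave and C.~Schlichtkrull,
\emph{Localization sequences for logarithmic topological cyclic homology},
arXiv:2506.08492.

\bibitem{Sch}
C.~Schlichtkrull,
\emph{Units of ring spectra and their traces in algebraic $K$-theory},
Geom. Topol. \textbf{8} (2004), 645--673.

\end{thebibliography}

\end{document}
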